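\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The pluriclosed flow on Oeljeklaus-Toma manifolds]{A short proof of the convergence of the left-invariant pluriclosed flow on Oeljeklaus-Toma manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E30, 53C55}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Fusi and Vezzoni on the left-invariant pluriclosed flow on Oeljeklaus-Toma manifolds. Long-time existence, convergence on the universal covering and the classification of algebraic solitons are all deduced from one differential inequality for a quotient metric. The collapse to a torus then follows by choosing a suitable lift of each fiber, and comes with a rate. The proof also covers some left-invariant pluriclosed metrics which are missing from the original parametrization.
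\end{abstract}
\maketitle

\section{Introduction}

Oeljeklaus-Toma manifolds \cite{OT} are compact non-K\"ahler manifolds
$$
M=\frac{\mathbb H^r\times\C^s}{U\ltimes\mathcal O_{\mathbb K}}
$$
built from the ring of integers $\mathcal O_{\mathbb K}$ of a number field and a group $U$ of units. For $r=s=1$ one obtains Inoue-Bombieri surfaces. Each of these manifolds fibers in tori over $\mathbb T^r$ and is the quotient of a solvable Lie group $G$ by a lattice \cite{Kas}. The form $\sqrt{-1}\sum_k\frac{dz_k\wedge d\bar z_k}{4(\Im z_k)^2}$ on $\mathbb H^r$ defines a semipositive form $\omega_\infty$ on $M$. If $M$ carries a {\em pluriclosed} metric, i.e. a Hermitian metric\footnote{We use the same name for a Hermitian metric $g$ and its fundamental form $\omega$, with $g=\omega(\cdot,J\cdot)$.} with $\partial\bar\partial\omega=0$, then $r=s$ \cite{A}.

\medskip
The {\em pluriclosed flow} of Streets and Tian \cite{ST1,ST2} is the equation
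$$
\partial_t\omega_t=-\rho_B^{1,1}(\omega_t)\,,\quad \omega_{|t=0}=\omega\,,
$$
where $\omega$ is pluriclosed and $\rho_B$ is the Ricci form of the Bismut connection. Its left-invariant solutions were studied by Boling \cite{boling} on Inoue-Bombieri surfaces and by Fusi and Vezzoni \cite{FV} on Oeljeklaus-Toma manifolds, following work on the Chern-Ricci flow \cite{TW,Zheng}. Long-time existence has since been proved for left-invariant data on all solvmanifolds \cite{FLS1}, and for arbitrary data on Oeljeklaus-Toma manifolds \cite{SW,FSV}. Subconvergence to solitons on Lie groups with positive semidefinite Killing form is obtained in \cite{FLS2}. We use none of these results.

\medskip
The purpose of this note is to give a simpler proof of the main result of \cite{FV}.

\begin{theorem}[Fusi-Vezzoni]\label{main}
Let $M$ be an Oeljeklaus-Toma manifold with a left-invariant pluriclosed metric $\omega$.
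\begin{enumerate}
\item[1.] The solution $\omega_t$ of the pluriclosed flow with initial datum $\omega$ is defined for all $t\geq0$, and $(M,\frac{\omega_t}{1+t})$ tends to $(\mathbb T^s,d)$ in the Gromov-Hausdorff sense as $t\to\infty$.
\item[2.] The lift of $\omega$ to $G$ is an expanding algebraic soliton if and only if
\begin{equation}\label{sol}
\omega=\sqrt{-1}\sum_{i=1}^s\left(a\,\omega^i\wedge\bar\omega^i+B_i\,\gamma^i\wedge\bar\gamma^i\right)\quad\mbox{for some }a,B_1,\dots,B_s>0\,.
\end{equation}
\item[3.] As $t\to\infty$, $(\mathbb H^s\times\C^s,\frac{\omega_t}{1+t})$ tends in the Cheeger-Gromov sense to an algebraic soliton $(\mathbb H^s\times\C^s,\tilde\omega_\infty)$.
\end{enumerate}
\end{theorem}

Here $d$ is the flat distance which $3\omega_\infty$ induces on the base, and $\{\omega^k,\gamma^i\}$ is the standard left-invariant coframe, see \eqref{coframe}. Let ${\rm Aut}(G,J)$ be the group of holomorphic Lie group automorphisms of $G$. We call $\omega$ an {\em algebraic soliton} if $\omega_t=\kappa_t\varphi_t^*\omega$ with $\kappa_t>0$ and $\varphi_t\in{\rm Aut}(G,J)$, and we call it {\em expanding} if $\kappa_t$ increases. Part 3 will be proved in a strong form: the metrics converge smoothly on compact sets after being pulled back by elements of ${\rm Aut}(G,J)$.

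\medskip
The proof is organized around the metric induced by $\omega_t$ on the quotient bundle $TM/\ker\omega_\infty$. Its matrix $S$ satisfies
$$
S'\geq\tfrac34 I\,.
$$
This inequality gives long-time existence and the asymptotics of the flow, and its equality case gives the solitons. In comparison with \cite{FV}, we obtain $\rho_B$ from two traces instead of computing it component by component, we do not determine the derivations of the Lie algebra, and we do not need the leaves of $\ker\omega_\infty$ to be dense in the fibers. As a by-product, the Gromov-Hausdorff distance in part 1 is $O(t^{-1/3})$. Moreover, for $s\geq2$ there are more left-invariant pluriclosed metrics than those listed in \cite[Proposition 5.2]{FV} (see Remark \ref{missing}), and our argument applies to all of them.

Some ingredients come from earlier work. The identity $\rho_C=-\omega_\infty$ for the Chern-Ricci form and the dilations used in part 3 are in \cite{FV}, where the Cheeger-Gromov argument is credited to Lafuente. Proving collapse by showing that the fibers shrink is the scheme of \cite{TW,Zheng,FV}. The lower bound for $S$ is a left-invariant counterpart of the trace estimate in \cite{SW}, and a sign condition on $\rho_B^{1,1}$ was used to prove long-time existence on nilmanifolds in \cite{PV}. The treatment of solitons follows the familiar pattern of ruling out breathers by a monotone quantity, as in \cite{P}.

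Apart from the construction of $M$ and the uniqueness of the flow on compact manifolds \cite{ST1}, the only results we quote are Theorem \ref{ADOS}, which fixes the setting, and the general identity \eqref{BC}.

\section{Definition of Oeljeklaus-Toma manifolds}

Let $\mathbb K$ be a number field with real embeddings $\sigma_1,\dots,\sigma_r$ and non-real embeddings $\sigma_{r+1},\dots,\sigma_{r+s}$, $\bar\sigma_{r+1},\dots,\bar\sigma_{r+s}$, where $r,s\geq1$. The map $\sigma=(\sigma_1,\dots,\sigma_{r+s})$ sends $\mathcal O_{\mathbb K}$ onto a lattice of $\R^r\times\C^s$. Let $U$ be a group of totally positive units which $(\log\sigma_1,\dots,\log\sigma_r)$ maps isomorphically onto a lattice $\Lambda$ of $\R^r$. Through $\sigma$, the group $\mathcal O_{\mathbb K}$ acts on $\mathbb H^r\times\C^s$ by translations and $U$ acts by componentwise multiplication. The quotient by $U\ltimes\mathcal O_{\mathbb K}$ is the compact complex manifold $M$ \cite{OT}.

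\begin{theorem}[Corollary 3, \cite{A}; see also \cite{Otiman}]\label{ADOS}
$M$ has a pluriclosed metric exactly when $r=s$ and, after relabeling the embeddings, $\sigma_i(u)|\sigma_{s+i}(u)|^2=1$ for all $u\in U$ and $i=1,\dots,s$.
\end{theorem}

From now on these conditions hold, and the indices $i,j,k,l$ run from $1$ to $s$. Choosing logarithms of $\sigma_{s+i}$ on a basis of $U$, we find $\mu_{ki}\in\C$ such that
\begin{equation}\label{mu}
\sigma_{s+i}(u)=\prod_k\sigma_k(u)^{-\mu_{ki}}\quad\mbox{for all }u\in U\,,\qquad \Re\mu_{ki}=\tfrac12\delta_{ki}\,.
\end{equation}
Let $z_k=x_k+\sqrt{-1}\,y_k$ and $w_i$ be the coordinates of $\mathbb H^s\times\C^s$, and set $\chi_i=\prod_ky_k^{\mu_{ki}}$, so that $|\chi_i|^2=y_i$. The Lie group $G$ is $\mathbb H^s\times\C^s$ with the product
$$
(z,w)\cdot(z',w')=\left(x_k+y_kz_k'\,,\;w_i+\chi_i(y)^{-1}w_i'\right),
$$
and by \eqref{mu} the group $U\ltimes\mathcal O_{\mathbb K}$ acts by left translations. We identify left-invariant tensors on $G$ with the tensors they induce on $M$. The forms
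\begin{equation}\label{coframe}
\omega^k=\frac{dz_k}{y_k}\,,\qquad\gamma^i=\chi_i\,dw_i
\end{equation}
are a left-invariant $(1,0)$-coframe, whose dual frame we denote by $\{Z_k,W_i\}$. We have $\omega_\infty=\frac{\sqrt{-1}}4\sum_k\omega^k\wedge\bar\omega^k$ and
\begin{equation}\label{str}
d\omega^k=d\bar\omega^k=\tfrac{\sqrt{-1}}2\,\omega^k\wedge\bar\omega^k\,,\qquad
d\gamma^i=\sum_k\frac{\mu_{ki}}{2\sqrt{-1}}\,(\omega^k-\bar\omega^k)\wedge\gamma^i\,.
\end{equation}
These are the structure equations of \cite{FV}, with $\lambda_{ki}=\mu_{ki}/(2\sqrt{-1})$. Since structure equations determine $(G,J)$, any coframe satisfying them with $\Re\mu_{ki}=\frac12\delta_{ki}$ has the form \eqref{coframe} in suitable coordinates, so part 2 of Theorem \ref{main} will hold for any such coframe. Setting $\nu^i=\sum_k\bar\mu_{ki}\,\omega^k$, we get
\begin{equation}\label{dgamma}
\bar\partial\gamma^i=-\tfrac{\sqrt{-1}}2\,\gamma^i\wedge\bar\nu^i\,,\qquad\partial\bar\gamma^i=-\tfrac{\sqrt{-1}}2\,\nu^i\wedge\bar\gamma^i\,.
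\end{equation}

For $\tau>0$, the dilation $D_\tau(z,w)=(z,\tau w)$ belongs to ${\rm Aut}(G,J)$. It fixes $\omega^k$ and multiplies $\gamma^i$ by $\tau$.

Finally, the map $(z,w)\mapsto(\log y_1,\dots,\log y_s)$ induces the fibration $F\colon M\to\mathbb T^s=\R^s/\Lambda$. The symmetric tensor associated to $3\omega_\infty$ is $\frac32\sum_ky_k^{-2}(dx_k^2+dy_k^2)$, so $d$ is the distance of the flat metric $\frac32\sum_k(d\log y_k)^2$.

\section{Convergence in the Gromov-Hausdorff sense}

If a surjection between two metric spaces changes all distances by at most $\epsilon$, then their Gromov-Hausdorff distance $d_{GH}$ is at most $\epsilon$. We apply this to $F$, and reduce the collapse of $M$ to convergence on $G$.

\begin{prop}\label{GH}
Let $\{\omega_t\}_{t\geq0}$ be left-invariant Hermitian metrics and let $\tilde\omega_\infty=3\omega_\infty+\sqrt{-1}\sum_iB_i\,\gamma^i\wedge\bar\gamma^i$, with $B_i>0$. Assume that for large $t$
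$$
(1-\epsilon_t)\,\tilde\omega_\infty\leq D_{\sqrt{1+t}}^*\,\frac{\omega_t}{1+t}\leq(1+\epsilon_t)\,\tilde\omega_\infty\,,\qquad\mbox{where }\epsilon_t\to0\,.
$$
Then $d_{GH}\big((M,\frac{\omega_t}{1+t}),(\mathbb T^s,d)\big)=O(\epsilon_t+t^{-1/3})$ as $t\to\infty$.
\end{prop}

\begin{proof}
By assumption, $\frac{\omega_t}{1+t}$ lies between $(1-\epsilon_t)h_t$ and $(1+\epsilon_t)h_t$, where $h_t$ is the left-invariant metric
$$
h_t=\frac32\sum_k\frac{dx_k^2+dy_k^2}{y_k^2}+\frac2{1+t}\sum_iB_i\,y_i\,|dw_i|^2\,.
$$
Fix a closed fundamental parallelepiped $P$ for the lattice $\sigma(\mathcal O_{\mathbb K})$ in the space $\R^s\times\C^s$ of the variables $(x,w)$. A fiber of $F$ is the image of $\{y\}\times P$, and we are free to move $\log y$ by any element of $\Lambda$. As $\Lambda$ is cocompact, we can arrange that
$$
\log y_k=\tfrac13\log t+O(1)\quad\mbox{for every }k\,,
$$
uniformly in the fiber. All the coefficients of $h_t$ along $\{y\}\times P$ are then $O(t^{-2/3})$. Since $P$ is convex and bounded, the fibers have $h_t$-diameter $O(t^{-1/3})$.

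The map $F$ does not increase $h_t$-lengths, and every curve in $\mathbb T^s$ lifts, from any point over its origin, to a curve of the same length along which $x$ and $w$ are constant. Hence
$$
d(F(p),F(q))\leq d_{h_t}(p,q)\leq d(F(p),F(q))+O(t^{-1/3})
$$
uniformly in $p,q\in M$. In particular the diameter of $(M,h_t)$ stays bounded, so replacing $h_t$ by $\frac{\omega_t}{1+t}$ changes distances by $O(\epsilon_t)$.
\end{proof}

\section{Proof of the main result}

We first describe the metrics, then their evolution, and finally the solitons.

\begin{prop}[Left-invariant pluriclosed metrics]\label{ch}
A left-invariant Hermitian metric is pluriclosed if and only if it can be written as
\begin{equation}\label{gPC}
\omega=\sqrt{-1}\sum_{k,l}A_{k\bar l}\,\omega^k\wedge\bar\omega^l+\sqrt{-1}\sum_iB_i\left(\gamma^i\wedge\bar\gamma^i+c_i\,\nu^i\wedge\bar\gamma^i+\bar c_i\,\gamma^i\wedge\bar\nu^i\right),
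\end{equation}
where $B_i>0$, $c_i\in\C$ and $A$ is a Hermitian matrix with $\Re A_{k\bar l}=0$ for $k\neq l$.
\end{prop}

\begin{proof}
In the coordinates $(z,w)$, a left-invariant Hermitian metric has components
$$
g_{z_k\bar z_l}=\frac{A_{k\bar l}}{y_ky_l}\,,\qquad g_{z_k\bar w_i}=\frac{C_{k\bar i}\,\bar\chi_i}{y_k}\,,\qquad g_{w_i\bar w_j}=B_{i\bar j}\,\chi_i\bar\chi_j\,,
$$
for constant matrices $A,B,C$. It is pluriclosed when
$$
\partial_m\partial_{\bar n}g_{a\bar b}+\partial_a\partial_{\bar b}g_{m\bar n}=\partial_a\partial_{\bar n}g_{m\bar b}+\partial_m\partial_{\bar b}g_{a\bar n}
$$
for all coordinates $a,b,m,n$. The components depend only on $y$, so the derivatives in $w,\bar w$ vanish and $\partial_{z_k}\partial_{\bar z_l}$ acts as $\frac14\partial_{y_k}\partial_{y_l}$. Three choices of $(a,b,m,n)$ suffice.

\smallskip
For $(z_k,z_k,z_l,z_l)$ with $k\neq l$, the left side is zero and the right side is $\Re A_{k\bar l}/(2y_k^2y_l^2)$. Hence $\Re A_{k\bar l}=0$.

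\smallskip
For $(w_i,w_j,z_i,z_i)$ with $i\neq j$, we get $B_{i\bar j}\,\partial_{y_i}^2(\chi_i\bar\chi_j)=0$. The exponent of $y_i$ in $\chi_i\bar\chi_j$ has real part $\frac12$, so it is neither $0$ nor $1$. Hence $B_{i\bar j}=0$.

\smallskip
For $(z_k,w_i,z_i,z_i)$ with $k\neq i$, we get
$$
0=\partial_{y_i}\left(\partial_{y_i}g_{z_k\bar w_i}-\partial_{y_k}g_{z_i\bar w_i}\right)=(\bar\mu_{ii}-1)\left(\bar\mu_{ii}C_{k\bar i}-\bar\mu_{ki}C_{i\bar i}\right)\frac{\bar\chi_i}{y_i^2y_k}\,.
$$
Since $\mu_{ii}\neq0,1$, we have $C_{k\bar i}=B_ic_i\bar\mu_{ki}$ for all $k$, with $B_i=B_{i\bar i}$ and $c_i=C_{i\bar i}/(B_i\bar\mu_{ii})$. This proves \eqref{gPC}.

\smallskip
Conversely, $\gamma^i\wedge\bar\gamma^i=y_i\,dw_i\wedge d\bar w_i$ is $\partial\bar\partial$-closed because $y_i$ is pluriharmonic. The rest of \eqref{gPC} is the $(1,1)$-part of a closed $2$-form, and so is $\partial\bar\partial$-closed as well. This follows from \eqref{str}, \eqref{dgamma} and
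\begin{equation}\label{skew}
\omega^k\wedge\bar\omega^l-\omega^l\wedge\bar\omega^k=4\,(d\log y_k\wedge d\log y_l)^{1,1}\,.
\end{equation}
\end{proof}

\begin{rem}\label{missing}
The list in \cite[Proposition 5.2]{FV} requires $A$ to be diagonal, and allows $c_i\neq0$ only when $\mu_{ki}=0$ for all $k\neq i$. Neither restriction is necessary. For instance, if $s\geq2$, adding a small real multiple of \eqref{skew} to \eqref{sol} gives a pluriclosed metric outside that list. For the metrics in the list, the system \eqref{ODEA}--\eqref{ODEc} below reduces to the one in \cite[Corollary 5.5]{FV}.
\end{rem}

Completing the square in \eqref{gPC} gives
\begin{equation}\label{square}
\omega=\sqrt{-1}\sum_{k,l}S_{k\bar l}\,\omega^k\wedge\bar\omega^l+\sqrt{-1}\sum_iB_i\,\theta^i\wedge\bar\theta^i\,,\qquad\theta^i=\gamma^i+c_i\nu^i\,,
\end{equation}
where
\begin{equation}\label{S}
S=A-\sum_iB_i|c_i|^2N_i\,,\qquad (N_i)_{k\bar l}=\bar\mu_{ki}\,\mu_{li}\,.
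\end{equation}
The matrices $N_i$ are nonzero and positive semidefinite, and the positivity of $\omega$ amounts to $S>0$ and $B_i>0$. Let $\langle\cdot,\cdot\rangle$ be the Hermitian product induced by $\omega$ on $(1,0)$-forms, linear in the first entry, and set
$$
A_k=A_{k\bar k}\,,\qquad p_k=|\omega^k|^2=(S^{-1})_{kk}\,,\qquad q_i=|\nu^i|^2\leq\|S^{-1}\|\tr N_i\,.
$$

\begin{prop}\label{Ricci}
Every left-invariant Hermitian metric has Chern-Ricci form $\rho_C=-\omega_\infty$. The Bismut-Ricci form of the metric \eqref{gPC} satisfies
$$
-\rho_B^{1,1}=\frac{\sqrt{-1}}4\sum_k\left(1+2A_kp_k+B_k|c_k|^2q_k\right)\omega^k\wedge\bar\omega^k-\frac{\sqrt{-1}}4\sum_i\left(v_i\,\nu^i\wedge\bar\gamma^i+\bar v_i\,\gamma^i\wedge\bar\nu^i\right),
$$
where $v_i=B_ic_i\left(q_i+\sum_k\bar\mu_{ki}\,p_k\right)$.
\end{prop}

\begin{proof}
In the coordinates $(z,w)$, $\det g$ is a constant multiple of $\prod_ky_k^{-2}|\chi_k|^2=\prod_ky_k^{-1}$. Therefore $\rho_C=-\sqrt{-1}\,\partial\bar\partial\log\det g=-\omega_\infty$. On any Hermitian manifold one has
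\begin{equation}\label{BC}
\rho_B=\rho_C-dd^*\omega\,,
\end{equation}
see \cite{AI,ST2}. It remains to find $d^*\omega=g(\xi,\cdot)$, where $\xi$ is a real left-invariant vector field.

Denote by $\tr_\omega$ the inner product of a $2$-form with $\omega$, so that $\tr_\omega(\sqrt{-1}\,\alpha\wedge\bar\beta)=\langle\alpha,\beta\rangle$ for $(1,0)$-forms $\alpha,\beta$. For a left-invariant $1$-form $\beta$, the functions $\beta(\xi)$ and $\tr_\omega d\beta$ are constant, and they have the same integral over $M$ by the definition of $d^*$. So they are equal. By \eqref{square}, $\theta^i$ is orthogonal to $\nu^i$, that is, $\langle\gamma^i,\nu^i\rangle=-c_iq_i$. Now \eqref{str} and \eqref{dgamma} yield
$$
\omega^k(\xi)=\tfrac12p_k\,,\qquad\gamma^i(\xi)=\tfrac12c_iq_i\,.
$$
Lowering the index with \eqref{gPC}, we find that the $(0,1)$-part of $d^*\omega$ is
$$
\eta=\frac12\sum_l\left(f_l\,\bar\omega^l+v_l\,\bar\gamma^l\right),\qquad f_l=\sum_kp_kA_{k\bar l}+\sum_iB_i|c_i|^2q_i\,\mu_{li}\,.
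$$
Since $\Re A$ is diagonal and $\Re\mu_{li}=\frac12\delta_{li}$, we have $\Re f_l=A_lp_l+\frac12B_l|c_l|^2q_l$. Finally,
$$
\partial\eta=\frac{\sqrt{-1}}4\sum_l\left(f_l\,\omega^l\wedge\bar\omega^l-v_l\,\nu^l\wedge\bar\gamma^l\right)
$$
by \eqref{str} and \eqref{dgamma}, and $-\rho_B^{1,1}=\omega_\infty+\partial\eta+\overline{\partial\eta}$ by \eqref{BC}.
\end{proof}

\begin{cor}\label{flow}
The pluriclosed flow starting from \eqref{gPC} keeps the form \eqref{gPC} and exists for all $t\geq0$. Along the flow:
\begin{enumerate}
\item[i.] the $B_i$ are constant and the $|c_i|$ are non-increasing;
\item[ii.] $S'\geq\frac34I$, and $\tr S'=\frac34s$ can hold at a given time only if all the $c_i$ vanish at that time;
\item[iii.] $A'$ and $S'$ are both equal to $\frac34I+O\big(\frac1{1+t}\big)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Propositions \ref{ch} and \ref{Ricci}, $-\rho_B^{1,1}$ is a smooth vector field on the open cone of metrics \eqref{gPC}. By uniqueness, the pluriclosed flow is its integral curve; let $[0,T)$ be the maximal interval on which this curve is defined. The $B_i$ and the off-diagonal entries of $A$ do not move, while
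\begin{align}
A_k'&=\tfrac14+\tfrac12A_kp_k+\tfrac14B_k|c_k|^2q_k\,,\label{ODEA}\\
c_i'&=-\tfrac14\Big(q_i+\sum_k\bar\mu_{ki}\,p_k\Big)c_i\,.\label{ODEc}
\end{align}
Thus $(|c_i|^2)'=-\frac14(2q_i+p_i)|c_i|^2\leq0$, which gives i. Differentiating \eqref{S}, we obtain
\begin{equation}\label{Sprime}
S'=A'+\frac14\sum_iB_i|c_i|^2(2q_i+p_i)\,N_i\,.
\end{equation}
By the Cauchy-Schwarz inequality, $A_kp_k=|Z_k|^2|\omega^k|^2\geq|\omega^k(Z_k)|^2=1$. Hence the diagonal matrix $A'$ is at least $\frac34I$, and \eqref{Sprime} gives ii.

It follows that $S(t)\geq S(0)+\frac34tI$, so $S^{-1}$, $p_k$ and $q_i$ are $O\big(\frac1{1+t}\big)$ on $[0,T)$. The matrix $R={\rm diag}(A_1,\dots,A_s)-S$ is bounded, by \eqref{S} and i. Consequently
$$
A_kp_k=\big((S+R)S^{-1}\big)_{kk}=1+O\big(\tfrac1{1+t}\big)\,,
$$
and iii follows from \eqref{ODEA} and \eqref{Sprime}. If $T$ were finite, then $S$, $S^{-1}$ and the $c_i$ would be bounded on $[0,T)$, and $\omega_t$ would stay in a compact subset of the cone. So $T=\infty$.
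\end{proof}

\begin{cor}\label{solitons}
For a left-invariant pluriclosed metric $\omega$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\omega$ is an expanding algebraic soliton on $G$;
\item[(b)] $\omega_T=\kappa\varphi^*\omega$ for some $T,\kappa>0$ and some $\varphi\in{\rm Aut}(G,J)$;
\item[(c)] $\omega$ has the form \eqref{sol}.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (c). Then $c_i=0$ and $A_kp_k=1$, and these relations persist along $\omega+3t\omega_\infty$. By \eqref{ODEA} and \eqref{ODEc}, this curve is the solution, and
$$
\omega_t=\omega+3t\omega_\infty=\kappa_t\,D^*_{1/\sqrt{\kappa_t}}\,\omega\,,\qquad\kappa_t=1+\frac{3t}{4a}\,.
$$
So (c) implies (a), which clearly implies (b).

Assume (b). Since $\rho_B$ is invariant under scaling and commutes with pull-back by biholomorphisms, uniqueness for the ODE gives $\omega_{T+\kappa t}=\kappa\varphi^*\omega_t$ for all $t\geq0$. By \eqref{square}, the eigenvalues of $S^{-1}$ are the nonzero eigenvalues of $4\omega_\infty$ with respect to the metric. Moreover $\varphi^*\omega_\infty=\omega_\infty$, because $-\omega_\infty$ is the Chern-Ricci form of both $\omega$ and $\varphi^*\omega$. Therefore
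\begin{equation}\label{spec}
S(T+\kappa t)\ \mbox{ and }\ \kappa S(t)\ \mbox{ have the same eigenvalues, with multiplicity.}
\end{equation}
As $\tr S$ increases, $\kappa>1$. So the sequence $t_0=0$, $t_{n+1}=T+\kappa t_n$ diverges. We compare the times $0$ and $t_n$ by means of Corollary \ref{flow}.

By \eqref{spec}, the ratio between the largest and the smallest eigenvalue of $S(t_n)$ does not depend on $n$. Since $S(t)/t\to\frac34I$, this ratio is $1$, that is, $S(0)=aI$ for some $a>0$. Taking the trace in \eqref{spec} and differentiating, we also get
$$
\tr S'(0)=\tr S'(t_n)\longrightarrow\tfrac34s\,.
$$
Hence $c_i(0)=0$ for all $i$, and \eqref{square} becomes \eqref{sol}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Long-time existence is contained in Corollary \ref{flow}, and part 2 in Corollary \ref{solitons}. In the coframe \eqref{coframe}, the metric $D^*_{\sqrt{1+t}}\,\frac{\omega_t}{1+t}$ is obtained from \eqref{gPC} by replacing $A$, $c_i$, $B_i$ with
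$$
\frac{A(t)}{1+t}=\frac34I+O\Big(\frac{\log t}t\Big)\,,\qquad\frac{c_i(t)}{\sqrt{1+t}}=O(t^{-1/2})\,,\qquad B_i\,,
$$
where we used Corollary \ref{flow}. Thus
$$
D^*_{\sqrt{1+t}}\,\frac{\omega_t}{1+t}=\tilde\omega_\infty+O(t^{-1/2})\,,\qquad\tilde\omega_\infty=3\omega_\infty+\sqrt{-1}\sum_iB_i\,\gamma^i\wedge\bar\gamma^i\,.
$$
The coefficients are constant in a fixed smooth coframe, so the convergence is smooth on compact subsets of $G$. The dilations fix the identity, which we take as base point, and $\tilde\omega_\infty$ is an expanding algebraic soliton by Corollary \ref{solitons}. This proves part 3. Proposition \ref{GH}, with $\epsilon_t=O(t^{-1/2})$, now gives the Gromov-Hausdorff convergence in part 1 with rate $O(t^{-1/3})$.
\end{proof}

\end{document}
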